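# Optimal localization of the sources of shock waves: The Burgers equation and its hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract**

The shock waves of the Burgers equation are known to be generated by localized sources. It is determined here how localized these sources can be. The area in which a source exceeds any given fraction of its peak value, multiplied by the total gain in the dissipation rate, obeys a sharp universal lower bound. Equality singles out the merger of two shocks. The bound and its equality case extend to any number of flows of the Burgers hierarchy. Conversely, every $N$-shock solution has a source whose size is within a factor of order $N$ of the bound, whatever the phases. This order cannot be improved.

## 1. Introduction

Multi-wave solutions of nonlinear evolution equations are often logarithmic derivatives of a sum of exponentials, $\tau$. For the Burgers equation,

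$$u_t=2uu_x+u_{xx}, \tag{1}$$

the Hopf-Cole transformation [1,2] gives the $N$-shock solution as

$$u=\partial_x\log\tau,\qquad \tau=\sum_{i=0}^N e^{\theta_i},\qquad \theta_i=k_ix+k_i^2t+\delta_i,\qquad k_0<\dots<k_N. \tag{2}$$

Multiplying $\tau$ by the exponential of a linear function changes $u$ only by a constant. Zarmi used this freedom to generate solitons [3], and then shock waves [4], from localized sources. The source in [4] is

$$S=e^{\langle k\rangle x+\langle k^2\rangle t}/\tau, \tag{3}$$

with averages taken over the $N+1$ wave numbers. For $N\ge2$, it is a hump that decays in all directions of the $x$-$t$ plane.

That result is qualitative. It leaves open how small a hump can be, which solutions have the smallest humps, and whether the size can be controlled independently of the phases. These questions are answered here. Let $I=\iint S\,dx\,dt/\max S$ be the effective area of a source, and let $D(t)=\int u_x^2\,dx$ be the dissipation rate. Every localized source of every bounded solution defined for all times obeys

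$$I\cdot\big[D(+\infty)-D(-\infty)\big]\ \ge\ \tfrac32\,\Gamma(1/3)^3\approx28.84. \tag{4}$$

Equality holds only for Eq. (3) with $N=2$. In fact, a sharp bound holds separately for each level set, and for any number of flows of the hierarchy (Section 3). In the opposite direction, every $N$-shock solution with $N\ge2$ has a source for which the left-hand side of Eq. (4) is at most $400(N-1)$. The source of Eq. (3) obeys no such bound (Section 4).

The closest earlier inequalities belong to convex geometry. Mahler's lower bound on the volume product was proved in the plane in [5], recently in three dimensions [6], and in all dimensions in the preprint [7]. It yields Eq. (4) with the constant $13.5$, and is not sharp at any finite level of the source. Mastrantonis and Rubinstein [8] obtained sharp planar bounds for integrals of negative powers of the Laplace transform of the *uniform* measure on a convex body. The measures that arise here lie on a curve and have arbitrary weights. The convexity argument of Section 3.2 is adapted from [8-10]. None of the inequalities of [5-8] is used in the proofs.

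## 2. Sources and their evolution equation

This section sets up the problem, using standard facts.

Fix $n\ge2$ and let $z=(t_1,\dots,t_n)$, with $t_1=x$ and $t_2=t$. The Burgers hierarchy is

$$u_{t_j}=\partial_x(\partial_x+u)^{j-1}u,\qquad j=2,\dots,n. \tag{5}$$

For $n=2$, this is Eq. (1). Its smooth solutions on $\mathbb R^n$ are $u=\partial_x\log\tau$, where $\tau>0$ and $\tau_{t_j}=\partial_x^j\tau$. The bounded ones are given by

$$\tau(z)=\int e^{y(k)\cdot z}\,d\mu(k),\qquad y(k)=(k,k^2,\dots,k^n), \tag{6}$$

where $\mu$ is a positive measure of compact support.

For $n=2$, this follows from Widder's theorem [11], by which every positive solution of the heat equation in the whole plane has the form of Eq. (6); see [12] and references therein. If $|u|\le C$, the support lies in $[-C,C]$, because $u$ tends to its ends as $x\to\pm\infty$. For $n>2$, the same theorem, applied in each $x$-$t$ plane, gives $|\partial_x^m\tau|\le C^m\tau$. Every mixed derivative of $\tau$ equals an $x$-derivative. Hence, the Taylor series of $\tau$ converges everywhere to $\tau$ and coincides with that of Eq. (6). An $N$-shock solution corresponds to a measure with $N+1$ atoms.

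Each vector $p\in\mathbb R^n$, to be called a gauge, defines a source,

$$S_p=e^{p\cdot z}/\tau,\qquad u=-\partial_x\log S_p+p_1. \tag{7}$$

For $n=2$, the source obeys

$$S_t=(p_2-p_1^2)S+2p_1S_x+S_{xx}-2S_x^2/S. \tag{8}$$

This is the evolution equation of [4], with arbitrary constant coefficients. Conversely, if $S>0$ solves Eq. (8), then $e^{p\cdot z}/S$ solves the heat equation. Thus, Eq. (7) covers all positive solutions of Eq. (8).

Let $P$ be the convex hull of $y(\operatorname{supp}\mu)$, let $|\cdot|$ denote volume, and define

$$\nu=n!\,|P|. \tag{9}$$

The source is localized if and only if $p$ lies in the interior of $P$. Indeed, for such $p$, every direction $e$ has a set of positive $\mu$-measure on which $(y(k)-p)\cdot e>0$. By compactness of the unit sphere, $S_p\le Ce^{-\varepsilon|z|}$. For any other $p$, there is a direction with $(y-p)\cdot e\le0$ on $P$, and $S_p$ does not decrease along it.

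Localized sources therefore exist exactly when the support has at least $n+1$ points, which is assumed from now on. Eq. (3) corresponds to the choice of $p$ as the mean of the points $y(k_i)$.

The Hessian of $\log\tau$ is a positive definite covariance matrix. Hence, a localized $S_p$ has a single peak, at which $\nabla\log\tau=p$, and $\nabla\log\tau$ maps $\mathbb R^n$ one-to-one onto the interior of $P$.

For $n=2$, one has $\nabla\log\tau=(u,u_x+u^2)$. At fixed $t$, $u$ increases from one end of the support to the other, and $D(t)=\int u_x\,du$. At fixed $u$, the quantity $u_x+u^2$ increases with $t$, because the Hessian is positive definite, and it sweeps a whole vertical chord of $P$ (compare the swept-area functional of [13]). Consequently,

$$D(+\infty)-D(-\infty)=|P|=\nu/2. \tag{10}$$

## 3. Lower bound on size of source

For $h>0$ and $\alpha>0$, define

$$V(p,h)=\big|\{S_p\ge e^{-h}\max S_p\}\big|,\qquad I_\alpha(p)=\int\Big(\frac{S_p}{\max S_p}\Big)^{\alpha}dz=\alpha\int_0^\infty e^{-\alpha h}V(p,h)\,dh. \tag{11}$$

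Put $d=n+1$, and let $V_*(h)$ be the corresponding volume for the reference hump

$$S_*(z)=\frac{d\,e^{(t_1+\dots+t_n)/d}}{1+e^{t_1}+\dots+e^{t_n}}. \tag{12}$$

**Theorem 1.** *Every localized source of a bounded solution of Eq. (5) obeys*

$$\nu\,V(p,h)\ge V_*(h)\qquad\text{for all }h>0. \tag{13}$$

*Equality at one level holds if and only if the solution has exactly $n$ shocks and $p$ is the mean of the points $y(k_i)$. It then holds at all levels. Consequently, with the same equality case,*

$$\nu\,I_\alpha(p)\ge d^{\alpha}\,\Gamma(\alpha/d)^{d}/\Gamma(\alpha)\qquad\text{for all }\alpha>0. \tag{14}$$

For $n=2$ and $\alpha=1$, Eqs. (10) and (14) give Eq. (4).

Fix $h$. Move the peak to the origin and normalize $\tau(0)=1$, so that $\mu$ is a probability measure. Neither $P$ nor $V$ changes. For weights $w_i\ge0$ of sum $1$, and arbitrary points $\mathbf y=(y_0,\dots,y_N)$ in $\mathbb R^n$, define

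$$K(\mathbf y,p)=\Big\{z:\sum_iw_ie^{(y_i-p)\cdot z}\le e^h\Big\},\qquad G(\mathbf y)=\sup_p\frac1{|K(\mathbf y,p)|}. \tag{15}$$

The set $K$ is convex and contains a neighborhood of the origin. Its volume is infinite unless $p$ is interior to the convex hull of the points of positive weight. Thus, $G$ is finite, and it vanishes when those points lie in a hyperplane. When $\mu$ has atoms $w_i$ at $k_i$ and $y_i=y(k_i)$, one has $1/V\le G$.

The proof bounds $G$ on a simplex, shows that $G$ is convex under certain motions of the points, and then uses these motions to collapse the curve $y(k)$ onto a simplex.

### 3.1 Points on a simplex

Suppose that all points are vertices of a simplex $T$, which carry total weights $W_0,\dots,W_n$. Put $\nu_T=n!|T|$. It will be shown that

$$G\le\nu_T/V_*(h), \tag{16}$$

and that for each $\varepsilon>0$ there is $\eta=\eta(n,h,\varepsilon)>0$ such that

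$$|W_0-1/d|\ge\varepsilon\quad\Longrightarrow\quad G\le(1-\eta)\,\nu_T/V_*(h). \tag{17}$$

One may assume that all $W_r$, and all barycentric coordinates $\lambda_r$ of $p$, are positive. A linear change of $z$, with Jacobian $\nu_T$, reduces the problem to the simplex with vertices $0,e_1,\dots,e_n$. For this simplex, let $V_\lambda(h)$ denote $|K|$ when $W=\lambda$. The reference hump corresponds to $\lambda_r=1/d$. For general $W$, the translation of $t_r$ by $\log(\lambda_rW_0/\lambda_0W_r)$ gives

$$\nu_T|K|=V_\lambda(h+L),\qquad L=\sum_r\lambda_r\log(\lambda_r/W_r)\ge0. \tag{18}$$

Dirichlet's integral yields

$$F_\lambda(\alpha)\equiv\int_0^\infty e^{-\alpha h}\,dV_\lambda(h)=\frac1{\Gamma(\alpha)}\prod_{r=0}^n\Gamma(\alpha\lambda_r)\,\lambda_r^{-\alpha\lambda_r}. \tag{19}$$

At $\lambda_r=1/d$, this is the right-hand side of Eq. (14), to be denoted by $F_*$.

As in studies of completely monotonic gamma ratios [14], use Binet's formula,

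$$\log\Gamma(a)=(a-\tfrac12)\log a-a+\tfrac12\log2\pi+\int_0^\infty e^{-av}\Big(\frac12-\frac1v+\frac1{e^v-1}\Big)\frac{dv}v.$$

It gives

$$F_\lambda(\alpha)=c_\lambda F_*(\alpha)\exp\int_0^\infty e^{-\alpha s}m(s)\,ds, \tag{20}$$

where

$$c_\lambda=\prod_r(d\lambda_r)^{-1/2},\qquad m(s)=\frac1s\Big[\sum_r\frac1{e^{s/\lambda_r}-1}-\frac d{e^{sd}-1}\Big].$$

The function $m$ is bounded, since the bracket in Binet's formula lies between $0$ and $v/12$. The derivative of $1/(e^{s/\lambda}-1)$ with respect to $\lambda$ is $s^{-1}[v/(2\sinh(v/2))]^2$, where $v=s/\lambda$. This increases with $\lambda$. By Jensen's inequality, $m\ge0$.

Expanding the exponential in Eq. (20) and inverting the Laplace transform, one finds

$$dV_\lambda=c_\lambda\Big(dV_*+\sum_{j\ge1}\frac{m^{*j}*dV_*}{j!}\Big),\qquad\text{so that}\qquad V_\lambda(h)\ge c_\lambda V_*(h). \tag{21}$$

By the inequality of the means, $c_\lambda\ge1$, with equality only when all $\lambda_r=1/d$. Eqs. (18) and (21) prove Eq. (16).

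If $|W_0-1/d|\ge\varepsilon$, there are two possibilities. Either $|\lambda_0-1/d|\ge\varepsilon/2$, and $c_\lambda$ is bounded away from $1$. Or $|\lambda_0-W_0|\ge\varepsilon/2$, and $L\ge\varepsilon^2/2$ by Pinsker's inequality. Since $V_*$ is strictly increasing, Eq. (17) follows.

If $\mu$ has exactly $n+1$ atoms, then $\nu V=V_\lambda(h)$, and Eq. (21) proves Theorem 1, including its equality case.

### 3.2 Parallel motion of the points

Let the points move in a common direction with arbitrary speeds:

$$y_i(s)=y_i+s\beta_ie. \tag{22}$$

Then *$G(\mathbf y(s))$ is a convex function of $s$.*

The proof follows the balancing argument of Meyer and Reisner [10]. It uses Ball's theorem [15], in the form without symmetry [16, Theorem 2.2]: if $f\ge0$ is integrable and log-concave, with $f(0)>0$, then $v\mapsto(\int_0^\infty f(rv)\,dr)^{-1}$ is convex.

Take $e$ to be the last unit vector. Write $z=(z',r)$ and $p=(p',q)$, and fix $p'$. The set

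$$\mathcal K=\Big\{(z',r,\rho,\omega):\sum_iw_i\exp\big[(y_i'-p')\cdot z'+y_{i,n}r+\beta_i\rho+\omega\big]\le e^h\Big\}$$

is convex. Moreover, $z\in K(\mathbf y(s),p)$ exactly when $(z',r,sr,-qr)\in\mathcal K$.

Intersect $\mathcal K$ with a large ball, and let $f(r,\rho,\omega)$ be the volume of its section in the variables $z'$. By the Brunn-Minkowski inequality, $f$ is log-concave. Apply Ball's theorem at $v=\pm(1,s,-q)$, and let the radius of the ball tend to infinity. It follows that

$$a_\pm(s,q)=\big|K(\mathbf y(s),p)\cap\{\pm r>0\}\big|^{-1}$$

are finite, nonnegative, convex functions of $(s,q)$. In particular, they are continuous. Also, $a_+=0$ for large positive $q$, and $a_-=0$ for large negative $q$, because $K$ then contains a half-cylinder.

Given $s=(1-\vartheta)s_0+\vartheta s_1$, with $0<\vartheta<1$, and given $q$, put

$$q_0=q+\vartheta\delta,\qquad q_1=q-(1-\vartheta)\delta,\qquad A_j=\big(a_+(s_j,q_j),\,a_-(s_j,q_j)\big).$$

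The determinant $\det(A_0,A_1)$ is nonpositive for large positive $\delta$, and nonnegative for large negative $\delta$. Choose $\delta$ so that it vanishes. Then $A_0$ and $A_1$ lie on one ray.

Now $1/|K|=\Phi(a_+,a_-)$, where $\Phi=a_+a_-/(a_++a_-)$ and $\Phi(0,0)=0$. The function $\Phi$ is nondecreasing in each variable and linear on rays. Therefore,

$$\frac1{|K(\mathbf y(s),p)|}\le\Phi\big((1-\vartheta)A_0+\vartheta A_1\big)=(1-\vartheta)\Phi(A_0)+\vartheta\Phi(A_1)\le(1-\vartheta)G(\mathbf y(s_0))+\vartheta G(\mathbf y(s_1)).$$

Taking the supremum over $p$ proves convexity.

### 3.3 Random collapse onto a simplex

Let $y_i=y(k_i)$, with $k_-<k_0<\dots<k_N<k_+$. These points can be produced from a simplex by de Casteljau's algorithm [17].

Let $Y(v_1,\dots,v_n)$ be the vector whose $j$-th component is the $j$-th elementary symmetric polynomial divided by $\binom nj$. It is symmetric, affine in each variable, and obeys $Y(k,\dots,k)=y(k)$. With brackets indicating repeated arguments, let $T$ have the vertices

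$$T_r=Y\big(k_-^{[n-r]},k_+^{[r]}\big),\qquad r=0,\dots,n.$$

Consider two operations on an ordered list of points: deletion of an entry, and insertion of $(1-s)Q+sQ'$ between consecutive entries $Q,Q'$.

Suppose that a list ends with the points $Y(a^{[n-r]},k_+^{[r]})$, $r=0,\dots,n$, and that $a<k<k_+$. Insert a point between each consecutive pair of these, with $s=(k-a)/(k_+-a)$. This replaces one argument $a$ by $k$. Delete the old points of this group, except for the first and the last. Repeat the procedure on the newly inserted points.

After $n$ rounds, the list still contains $y(a)$, and it ends with the points $Y(k^{[n-r]},k_+^{[r]})$, the first of which is $y(k)$. Do this successively for $k=k_0,\dots,k_N$, and delete all superfluous entries. The list $(T_0,\dots,T_n)$ becomes $(y_0,\dots,y_N)$.

Let $s_1^*,\dots,s_\ell^*$ be the parameters of all the insertions. Replace them by independent variables $\mathbf s\in[0,1]^\ell$, and denote the final list by $\mathbf y(\mathbf s)$. This list has two properties.

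First, varying one parameter moves one inserted point along $Q'-Q$, and all later operations are linear. The final points therefore move as in Eq. (22). Hence, $G$ is convex in each parameter. For every index set $J=\{i_0<\dots<i_n\}$, the determinant of the vectors $(1,y_{i_r}(\mathbf s))$ is affine in each parameter, since the matrix changes by a term of rank one.

Second, if $\mathbf s\in\{0,1\}^\ell$, each insertion duplicates a neighbor. Then $y_i(\mathbf s)=T_{\xi(i)}$, where $\xi:\{0,\dots,N\}\to\{0,\dots,n\}$ is nondecreasing.

Now choose the $s_j\in\{0,1\}$ independently at random, with $\Pr(s_j=1)=s_j^*$. Let $\Omega_J$ be the event that $\xi(i_r)=r$ for all $r$. Let $\nu_J$ be $n!$ times the volume of the simplex with vertices $y_i$, $i\in J$. Applying the first property to one parameter at a time gives

$$G(\mathbf y)\le\mathbb E\,G(\mathbf y(\mathbf s)),\qquad\nu_J=\nu_T\Pr(\Omega_J). \tag{23}$$

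The second relation is an identity of Karlin-McGregor type [18]. It also shows that $T$ is nondegenerate.

Let $\Omega$ be the event that $\xi$ is onto. Outside $\Omega$, $G(\mathbf y(\mathbf s))=0$. It remains to show that

$$\nu_T\Pr(\Omega)\le\nu. \tag{24}$$

Following Gale's evenness construction [19], let $\mathcal J$ consist of the index sets of size $n+1$ that are disjoint unions of pairs $\{j,j+1\}$, together with $\{0\}$ when $n$ is even.

If $\xi$ is onto, let $j_r$ be the last index with $\xi(j_r)=r-1$. Take the pairs $\{j_r,j_r+1\}$ with $1\le r\le n$ and $r\equiv n\pmod2$, and add $0$ when $n$ is even. This gives a set $J\in\mathcal J$ for which $\Omega_J$ occurs. Hence, $\nu_T\Pr(\Omega)\le\sum_{J\in\mathcal J}\nu_J$.

For $J\in\mathcal J$, the polynomial $\prod_{i\in J}(k-k_i)$ is nonnegative at all the $k_i$. Write it as $k^{n+1}-g_J(y(k))$, with $g_J$ affine. Then $g_J(y_i)\le k_i^{n+1}$, with equality exactly for $i\in J$. If $J'\ne J$, it follows that $g_J>g_{J'}$ in the interior of the simplex $J$, and $g_{J'}>g_J$ in the interior of the simplex $J'$. These simplices thus have disjoint interiors and lie in $P$, which proves Eq. (24).

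Eqs. (16), (23) and (24) give $G(\mathbf y)\le\nu/V_*(h)$. This is Eq. (13) for all $N$-shock solutions.

### 3.4 Strict inequality and general measures

Suppose that the support has at least $n+2$ points. Choose support points $\kappa_0<\dots<\kappa_n$ and $\kappa'_0<\dots<\kappa'_n$ such that

$$\kappa_1\le\kappa_0',\qquad2\varepsilon\equiv\mu\big([\kappa_1,\kappa'_0]\big)>0.$$

For a finite support, take the first $n+1$ points, and the same set shifted by one place. For an infinite support, take the first and the last $n+1$ of any $2n+3$ support points.

First let $\mu$ be finitely supported, and let $J,J'$ be the index sets of these two groups. Let $W_0$ be the total weight that $\xi$ sends to $T_0$. On $\Omega_J$, one has $W_0\le\mu(k<\kappa_1)$. On $\Omega_{J'}$, one has $W_0\ge\mu(k<\kappa_1)+2\varepsilon$. Hence, $|W_0-1/d|\ge\varepsilon$ throughout at least one of these events. Using Eq. (17) on that event yields

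$$G(\mathbf y)\le\frac{\nu-\eta\min(\nu_J,\nu_{J'})}{V_*(h)}. \tag{25}$$

The correction is positive and depends only on $n$, $h$, $\varepsilon$ and the chosen points.

For general $\mu$, partition the line into short intervals, with the chosen points as separate cells. Move the mass of each cell to a support point in that cell, and keep the chosen points as nodes even if their weights vanish. This preserves $\varepsilon$ and does not enlarge $P$, so Eq. (25) holds uniformly.

As the mesh tends to zero, the Laplace transforms converge locally uniformly. Let $K$ be the level set of the original source. Its function $\log\tau-p\cdot z$ is convex, vanishes at the origin and equals $h$ on $\partial K$. It is therefore at least $(1+\delta)h$ on the boundary of $(1+\delta)K$. The approximating convex sets, taken with the same $p$, eventually lie in $(1+\delta)K$.

Letting $\delta\to0$ shows that $1/V$ is bounded by the right-hand side of Eq. (25). Thus, Eq. (13) is strict, and Theorem 1 is proved.

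## 4. Localization that is uniform in the phases

The source of Eq. (3) can be arbitrarily large even when the wave numbers are fixed. For example, take $k=(0,2,5,6)$ and $\delta_0=\delta_2=0$. The gauge of Eq. (3) is $(13/4,65/4)$. As $\delta_1,\delta_3\to-\infty$, the source increases to

$$\big(e^{-13(x+5t)/4}+e^{7(x+5t)/4}\big)^{-1},$$

which is a bounded, infinitely long ridge. Hence, $I_1\to\infty$, while $\nu$ is unchanged. A different gauge removes this defect.

Let $M$ be the largest number of simplices in a triangulation of $P$ with vertices among the $y_i$. For $n=2$, $M=N-1$.

**Theorem 2.** *Every $N$-shock solution of Eq. (5) with $N\ge n$ has a gauge $p$ for which*

$$\nu\,I_1(p)\le C_nM,\qquad C_n=\frac2{(n+1)^n}\Big(\frac{(2n+1)!}{n!}\Big)^2. \tag{26}$$

*For $n=2$, the right-hand side is $800(N-1)$. For every $N\ge2$, it cannot be replaced by a number smaller than $3\Gamma(1/3)^3(N-1)\approx57.7(N-1)$.*

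Since $\log S_p$ is concave, Eq. (26) also controls the level sets: $V(p,h)\le h^nV(p,1)\le e\,h^nI_1(p)$ for $h\ge1$.

### 4.1 Existence of a good gauge

The source is written as an average of piecewise exponential functions, by the random perturbation of maxima used in [20]. Let $\tau=\sum_ie^{\theta_i}$, with $\theta_i=y_i\cdot z+\delta_i$. Let $X_0,\dots,X_N$ be independent exponential random variables of mean $1$, and put

$$R(z)=\min_iX_ie^{-\theta_i(z)}. \tag{27}$$

For each $z$, the variable $\tau(z)R(z)$ is exponential with mean $1$.

Almost surely, the lower convex hull of the points $(y_i,\log X_i-\delta_i)$ projects to a triangulation of $P$ (compare the tropical description in [21]). An index set $J$ of size $n+1$ is a cell exactly when, at some point $z_J$, the minimum in Eq. (27) is attained precisely by the indices in $J$. Put $r_J=\tau(z_J)R(z_J)$.

For fixed $J$, substitute $X_i=r\,e^{\theta_i(z)}/\tau(z)$, $i\in J$. This maps $(r,z)\in(0,\infty)\times\mathbb R^n$ one-to-one onto the positive orthant, with a Jacobian equal to $r^n$ times a function of $z$. The set $J$ is a cell when $X_j>r\,e^{\theta_j(z)}/\tau(z)$ for all $j\notin J$. The probability of this, multiplied by the density of the $X_i$, $i\in J$, is $e^{-r}$. Given that $J$ is a cell, $r_J$ therefore has the density $r^ne^{-r}/n!$. Hence,

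$$\mathbb E\sum_{\text{cells}}r_J=(n+1)\,\mathbb E(\text{number of cells})\le(n+1)M. \tag{28}$$

Almost every $p\in P$ lies in the interior of a cell $J(p)$. Let $\lambda_i$ be its barycentric coordinates, and put $\varphi(p)=\prod_i\lambda_i\le d^{-d}$. Restricting the minimum in Eq. (27) to $J=J(p)$ gives

$$e^{p\cdot z}R(z)\le r_JS_p(z_J)\exp\Big[-\max_{i\in J}(y_i-p)\cdot(z-z_J)\Big].$$

The integral of the last exponential over the sector in which $j$ attains the maximum is $\lambda_j/(\nu_J\varphi)$. Summing over $j$ yields

$$\varphi(p)\int\frac{S_p(z)}{\max S_p}\,\tau(z)R(z)\,dz\le\frac{r_{J(p)}}{\nu_{J(p)}}. \tag{29}$$

If $X$ is exponential with mean $1$, then $\Pr(X\le v)\le v$. Whatever the dependence between $X$ and $\varphi$, it follows that

$$\mathbb E(\varphi X)=\int_0^\infty\mathbb E\big(\varphi\,\mathbf 1_{X>v}\big)\,dv\ge\int_0^\infty\big(\mathbb E\varphi-d^{-d}v\big)_+\,dv=\tfrac12d^{d}(\mathbb E\varphi)^2.$$

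The expectation of Eq. (29) thus gives

$$\tfrac12d^{d}\,\big(\mathbb E\varphi(p)\big)^2I_1(p)\le\mathbb E\,\frac{r_{J(p)}}{\nu_{J(p)}}. \tag{30}$$

Average Eq. (30) over $p$ uniformly distributed in $P$. A cell occupies the fraction $\nu_J/\nu$ of $P$. By Eq. (28), the average of the right-hand side is at most $dM/\nu$.

The mean of $\varphi$ on every cell is $n!/(2n+1)!$. By the Cauchy-Schwarz inequality, the average of $(\mathbb E\varphi)^2$ is at least the square of this number. Some $p$ must therefore obey Eq. (26).

### 4.2 Necessity of the factor $N-1$

Let $n=2$, $k_0=0$ and $k_1=1$. Define $k_{i+1}>k_i$ by $k_ik_{i+1}(k_{i+1}-k_i)=2$. The $N-1$ triangles $\{0,i,i+1\}$ tile $P$, and each has $\nu_J=2$. Hence, $\nu=2(N-1)$. The convex function

$$c(q_1,q_2)=\sum_{i=2}^{N-1}|q_2-k_iq_1|$$

is affine on a convex subset of $P$ exactly when that subset lies in one of these triangles.

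Take $\delta_i=-\Lambda c(y_i)$, with $\Lambda\to\infty$ and an arbitrary localizing gauge for each $\Lambda$. Let $w_i=e^{\theta_i}/\tau$ be the weights at the peak, so that $p=\sum_iw_iy_i$. Pass to a subsequence on which they converge, and let $J$ be the set of indices with positive limits.

One has $\log w_i=g(y_i)-\Lambda c(y_i)\le0$, where $g$ is an affine function that depends on $\Lambda$. Since $c$ is affine on each triangle, $g\le\Lambda c$ on $P$. For $i\in J$, $g(y_i)=\Lambda c(y_i)+O(1)$.

Evaluate $g\le\Lambda c$ at the centroid of the $y_i$, $i\in J$, divide by $\Lambda$, and take the limit. The value of $c$ at the centroid is then at least the mean of the $c(y_i)$. By convexity, $c$ is affine on the hull of these points, so they belong to one triangle.

The normalized sources, centered at their peaks, converge pointwise to the source defined by the limiting weights. By Eq. (14), its integral is at least $\frac32\Gamma(1/3)^3$ if $J$ has three elements. Otherwise, its integral is infinite. Fatou's lemma gives

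$$\liminf_{\Lambda\to\infty}\ \inf_p\ \nu I_1(p)\ge3\Gamma(1/3)^3(N-1), \tag{31}$$

which completes the proof of Theorem 2.

## 5. Concluding comments

The localization of the sources of Burgers shock waves has a sharp limit, set by the gain in the dissipation rate. Among all bounded solutions and all gauges, the two-shock humps of [4] are the unique minimizers, at every level. With $n$ independent variables, the same role is played by the $n$-shock humps. For a larger number of shocks, a suitable gauge keeps the source localized uniformly in the phases, at a cost that, for Eq. (1), is of order $N$ in the worst case.

As $h\to\infty$, $V(p,h)/h^n$ tends to the volume of the polar body of $P-p$. Eq. (13) then reduces to Mahler's inequality for cyclic polytopes, of which it is a refinement to finite levels.

The best constant in Eq. (26) has not been determined. For $n=2$, it lies between $3\Gamma(1/3)^3$ and $800$.
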